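\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\triv}{v_{\mathrm{triv}}}
\newcommand{\mnorm}[1]{\lVert#1\rVert_{\rm m}}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\QM}{QM}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ddiv}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
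\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Quantitative optimal destabilization]{A sharp quantitative form of optimal destabilization for log Fano pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an $n$-dimensional log Fano pair with stability threshold $\delta<\frac{n+1}{n}$, we show that the deficit in the inequality $\Fut\geq(\delta-1)\mnorm{\cdot}$ is bounded below by a constant times the $L^{n/(n-1)}$-distance from the test configuration to the set of optimal destabilizations. The exponent and the range of $\delta$ are both best possible: for every $n\geq2$ and every rational $\delta\geq\frac{n+1}{n}$ there is a pair for which the estimate fails, even in $L^1$. With no assumption on $\delta$, we prove that almost optimal test configurations are still close to valuations computing $\delta$. The main step uses Ekeland's variational principle to replace an arbitrary valuation by a nearby one whose degeneration lies in a bounded family.
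\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In Geometric Invariant Theory, the Hilbert--Mumford weight of a point is piecewise linear on each maximal torus, and only finitely many such functions occur. As a result, a one-parameter subgroup of almost optimal slope is close to an optimal one. Test configurations of a Fano variety do not come from a single projective embedding, so this reasoning does not apply to K-stability. The purpose of this paper is to show that the conclusion holds nevertheless, and to find the range in which the error is linear.

Let $(X,\Delta)$ be an $n$-dimensional log Fano pair with stability threshold $\delta=\delta(X,\Delta)$. When $\delta\leq1$, Blum, Liu and Zhou \cite[Theorem 1.1]{BLZ22} proved that
\begin{equation}\label{eq:BLZ}
\inf_{(\cX,\Delta_\tc;\cL)}\frac{\Fut(\cX,\Delta_\tc;\cL)}{\mnorm{\cX,\Delta_\tc;\cL}}=\delta-1 .
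\end{equation}
Here the test configurations are normal and non-trivial, and $\mnorm{\cdot}$ is Dervan's minimum norm \cite{Der16}. They also showed that the minimizers, called \emph{optimal destabilizations}, are special, correspond to the divisorial valuations computing $\delta$, and preserve $\delta$. Liu, Xu and Zhuang \cite{LXZ22} proved that such valuations exist whenever $\delta<\frac{n+1}{n}$, and \eqref{eq:BLZ} is then a minimum; see the postscript of \cite{BLZ22}.

These results describe the case of exact equality. We add a remainder term to \eqref{eq:BLZ}. Let $\cM$ be the set of valuations computing $\delta$, together with the trivial valuation. Write $\dist_p(\cX,\cM)$ for the $L^p$-distance, modulo translation, from the filtration of a test configuration to the filtrations of the members of $\cM$ (see Section \ref{sec:tc}). For $n=1$ we read $\frac{n}{n-1}$ as $\infty$.

\begin{thm}\label{thm:main}
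Let $(X,\Delta)$ be an $n$-dimensional log Fano pair with $\delta<\frac{n+1}{n}$. There is a constant $c>0$, depending only on $n$, $\delta$, $(-K_X-\Delta)^n$ and a common denominator of the coefficients of $\Delta$, such that every normal test configuration satisfies
\begin{equation}\label{eq:main}
\Fut(\cX,\Delta_\tc;\cL)\ \geq\ (\delta-1)\mnorm{\cX,\Delta_\tc;\cL}+c\cdot\dist_{\frac{n}{n-1}}(\cX,\cM).
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item Every valuation $v$ of finite log discrepancy satisfies
\[
A_{X,\Delta}(v)-\delta S_{X,\Delta}(v)\ \geq\ c\cdot\inf_{w\in\cM}\ \sup_{D\in|-K_X-\Delta|_\Q}|v(D)-w(D)|.
\]
Here and in \eqref{eq:main}, one may use only the divisorial and trivial members of $\cM$.
\item A normal non-trivial test configuration achieving the infimum in \eqref{eq:BLZ} is special, and
$\delta(\cX_0,\Delta_{\tc,0})\geq\min\{\delta,\,n+1-n\delta\}$.
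\end{enumerate}
\end{thm}

For example, if $\delta=1$, then \eqref{eq:main} says that the Futaki invariant of an arbitrary test configuration controls its distance to the rescaled special test configurations with vanishing Futaki invariant. In this sense K-semistability is always uniform. No equivariance is assumed.

One would like to remove the hypothesis on $\delta$. The qualitative part of the statement does hold for every log Fano pair.

\begin{thm}\label{thm:all}
Let $(X,\Delta)$ be any $n$-dimensional log Fano pair. For every $\epsilon>0$ there is $\eta>0$ such that, for every normal test configuration,
\[
\Fut(\cX,\Delta_\tc;\cL)\leq(\delta-1+\eta)\mnorm{\cX,\Delta_\tc;\cL}
\quad\Longrightarrow\quad
\dist_{\frac{n}{n-1}}(\cX,\cM)\leq\epsilon\mnorm{\cX,\Delta_\tc;\cL}.
\]
\end{thm}

The linear estimate, however, holds in no larger range and for no larger exponent.

\begin{thm}\label{thm:sharp}
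Let $n\geq2$.
\begin{enumerate}
\item For every rational $\delta\geq\frac{n+1}{n}$, there is an $n$-dimensional log Fano pair with stability threshold $\delta$ which has an optimal destabilization, but for which \eqref{eq:main} fails for every $c>0$, even with $\dist_1$ in place of $\dist_{\frac n{n-1}}$.
\item If $p>\frac{n}{n-1}$, then \eqref{eq:main} with $\dist_p$ in place of $\dist_{\frac n{n-1}}$ fails for every $n$-dimensional log Fano pair and every $c>0$.
\end{enumerate}
\end{thm}

We do not determine the best dependence of $\eta$ on $\epsilon$ when $\delta\geq\frac{n+1}{n}$.

The main difficulty in Theorem \ref{thm:main} is that a valuation which almost computes $\delta$ need not be quasi-monomial or finitely generated. We use Ekeland's principle \cite{Eke74} to move it to an almost critical point of $A-\delta S$, at a cost proportional to its deficit. We then show that an almost critical point is finitely generated, and that the $\alpha$-invariant of its degeneration is bounded below in terms of $n$ and $\delta$. Hence it is generated in bounded degree, and the problem becomes a piecewise linear one. An inequality of Sobolev type takes us from valuations to test configurations.

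\begin{remark}
We list the closest earlier results and the ideas that we borrow.
\begin{enumerate}
\item For $\delta\leq1$, Theorem \ref{thm:main} (2) is contained in \cite{BLZ22}. Finite generation for exact minimizers is the main theorem of \cite{LXZ22}. We use the finite generation criterion of that paper and follow its construction of complements.
\item For K-polystable pairs with $\delta=1$, the $L^1$-version of \eqref{eq:main} is a form of uniform K-polystability. For test configurations equivariant under a maximal torus this is due to \cite{XZ20,LXZ22}. See \cite{BoJ25} for the non-equivariant statement on manifolds. We know of no earlier estimate of this kind for K-unstable or strictly K-semistable pairs, or with the sharp coefficient $\delta-1$ when $\delta>1$.
\item Boucksom and Jonsson \cite{BoJ22} proved $\Fut\geq(\delta-1)\mnorm{\cdot}$ for all $\delta$, and identified $\delta-1$ with the analogous infimum over filtrations. For the passage from filtrations to test configurations, see \cite{Tru26,FHX26}. Our identity \eqref{eq:deficit} keeps track of the error in their convexity argument. The metrics that we use are those of \cite{BoJ21}.
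\item The proof of Theorem \ref{thm:all} refines the generic limit argument by which Blum and Jonsson \cite{BJ20} produce minimizers; see also \cite{KL26}. The exponent $\frac n{n-1}$ appears in \cite{BHJ17} as an obstruction to $L^p$-uniform K-stability, and in \cite{DGL21} for potentials of finite entropy.
\end{enumerate}
\end{remark}

Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:special} treats almost critical valuations. In Section \ref{sec:val} we prove the valuative forms of the main results, and in Section \ref{sec:proof} we deduce Theorems \ref{thm:main} and \ref{thm:all}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

\section{Notions and preliminaries}\label{sec:prelim}

The ground field is algebraically closed of characteristic zero, and our terminology is that of \cite{KM98,BLZ22}. We fix an $n$-dimensional log Fano pair $(X,\Delta)$ and put $L=-K_X-\Delta$. For $m$ sufficiently divisible, set $R_m=H^0(X,mL)$ and $N_m=\dim R_m$, and let $R=\bigoplus_m R_m$.

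\subsection{Valuations and filtrations}

Let $\Val$ be the set of real valuations on $X$ with $A(v):=A_{X,\Delta}(v)<\infty$, including the trivial valuation $\triv$. The function $A$ is lower semicontinuous for pointwise convergence \cite{JM12}.

We regard a \emph{filtration} as a real function $\chi$ on the non-zero elements of the $R_m$, invariant under scalars, such that
\[
\chi(s+s')\geq\min\{\chi(s),\chi(s')\},\qquad \chi(ss')\geq\chi(s)+\chi(s'),\qquad |\chi|\leq Cm\ \text{ on }R_m .
\]
Each $v\in\Val$ is a filtration. For $c\in\R$, the translate $\chi+c$ takes the value $\chi(s)+mc$ on $s\in R_m$. A basis $(s_j)$ of $R_m$ is \emph{compatible} with $\chi$ if $\chi(\sum a_js_j)=\min_{a_j\neq0}\chi(s_j)$. For such a basis, $S_m(\chi)=\frac1{mN_m}\sum\chi(s_j)$, and $S(\chi)=\lim_m S_m(\chi)$. By \cite{BJ20}, $\delta=\inf A/S$ on $\Val\setminus\{\triv\}$. Thus
\[
\beta(v):=A(v)-\delta S(v)\geq0,\qquad \cM=\{v\in\Val\mid\beta(v)=0\}.
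\]

Any two filtrations $\chi,\chi'$ have a common compatible basis $(s_j)$ of $R_m$. The distribution of the numbers $\frac1m(\chi(s_j)-\chi'(s_j))$ converges weakly to a compactly supported probability measure $\nu(\chi,\chi')$ with barycenter $S(\chi)-S(\chi')$. For $p\in[1,\infty]$, let $d_p(\chi,\chi')$ be the norm of the identity function in $L^p(\nu(\chi,\chi'))$. Each $d_p$ satisfies the triangle inequality. See \cite{CM15,BoJ21}.

\subsection{The distance between two valuations}

For $u,w\in\Val$, set
\[
\rho(u,w)=\sup_{D\in|L|_\Q}\big(u(D)-w(D)\big)\geq0,\qquad d(u,w)=\rho(u,w)+\rho(w,u).
\]
Then $d$ is a metric, $|S(u)-S(w)|\leq d(u,w)$, and $T(u):=\rho(u,\triv)$ is the pseudoeffective threshold.

\begin{lem}\label{lem:tail}
Let $u,w\in\Val$, and let $\chi$ be a filtration with $\chi\leq u+c$. For $y\in[0,1]$,
\[
\nu(\chi,w)\big((-\infty,\ c-\rho(w,u)+y\,d(u,w)]\big)\geq y^n .
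\]
\end{lem}

\begin{proof}
Assume $y>0$, and put $t=c-(1-y)\rho(w,u)+y\rho(u,w)$. Given $\eta>0$, choose $g\in R_k$ with $w(g)-u(g)\geq k(\rho(w,u)-\eta)$. Let $l=\lfloor(1-y)m/k\rfloor$ and $W=g^lR_{m-lk}\subset R_m$. Then $\dim W=(y^n+o(1))N_m$, and $\chi-w\leq m(t+2\eta)$ on $W\setminus\{0\}$ for $m\gg0$.

Take a basis compatible with $\chi$ and $w$, and let $U$ be the span of those basis vectors on which $\chi-w>m(t+2\eta)$. By compatibility, this strict inequality holds on all of $U\setminus\{0\}$. So $U\cap W=0$, and at least $\dim W$ basis vectors satisfy $\chi-w\leq m(t+2\eta)$. Let $m\to\infty$ and then $\eta\to0$.
\end{proof}

The next statement is an explicit form of the equivalence of metrics in \cite[Corollary E]{BoJ21}. Its first inequality is a version of the compatible divisor trick of \cite{AZ22,LXZ22}.

\begin{cor}
Put $\kappa=2^n(n+1)$. For $u,w\in\Val$ and $c\in\R$,
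\begin{align}
S(u)-S(w)&\geq\frac{\rho(u,w)-n\rho(w,u)}{n+1}=\frac{d(u,w)}{n+1}-\rho(w,u),\label{eq:S}\\
d(u,w)&\leq\kappa\, d_1(u,w+c).\label{eq:d1}
\end{align}
\end{cor}

\begin{proof}
The measure $\nu(u,w)$ is supported on $[-\rho(w,u),\rho(u,w)]$, which has length $d=d(u,w)$. By Lemma \ref{lem:tail}, applied to $(u,w)$ and to $(w,u)$, it gives mass at least $y^n$ to the subinterval of length $yd$ at either end. Integrating the bound at the upper end gives \eqref{eq:S}. Integrating both bounds shows that the mean distance to any point is at least $\frac{d}{n+1}\min_{0\leq y\leq1}(y^{n+1}+(1-y)^{n+1})=d/\kappa$.
\end{proof}

In particular $T\leq(n+1)S\leq\frac{n+1}{\delta}A$. So the values of any given section are bounded on $\{A\leq C\}\subset\Val$, and this set is compact for pointwise convergence.

\subsection{Test configurations}\label{sec:tc}

We abbreviate a normal test configuration to $\cX$, and rescale $\cL$ so that it restricts to $L$ on the general fiber. Let $\chi$ be its filtration. We set
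\[
\dist_p(\cX,w)=\inf_{c\in\R}d_p(\chi,w+c),\qquad \dist_p(\cX,\cM)=\inf_{w\in\cM}\dist_p(\cX,w).
\]
As in \cite{BLZ22}, but for any value of $\delta$, we write
$\Fut_{1-\delta}(\cX)=\Fut(\cX)+(1-\delta)\mnorm{\cX}$.

We recall some facts from \cite[Sections 4--7]{BHJ17}. A normalized base change of suitable order $k$ makes the central fiber reduced. It multiplies $\mnorm{\cdot}$ and $\dist_p(\cdot,\cM)$ by $k$. The new Futaki invariant is at most $k\Fut(\cX)$, with equality only if $\cX_0$ was reduced.

Suppose that $\cX_0$ is reduced. Its components $E$ define distinct valuations $v_E$, each divisorial or trivial. Let $\mu_E=(\cL^n\cdot E)/(L^n)>0$, so that $\sum\mu_E=1$. Let $c_E$ be the coefficient of $E$ in $\cL-L_{\mathbb A^1}$, computed on a common model. Then $\chi=\min_E(v_E+c_E)$ and $\gr_\chi R_m=H^0(\cX_0,m\cL_0)$. The initial form of $s\in R_m$ vanishes on $E$ if and only if $v_E(s)+mc_E>\chi(s)$. Furthermore,
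\[
\mnorm{\cX}=S(\chi)-\sum\mu_Ec_E,\qquad \Fut(\cX)=\sum\mu_EA(v_E)-\mnorm{\cX}.
\]
Since $\chi\leq v_E+c_E$, we have
$e_E:=d_1(\chi,v_E+c_E)=S(v_E)+c_E-S(\chi)$. Substituting gives
\begin{equation}\label{eq:deficit}
\mnorm{\cX}=\sum_E\mu_E\big(S(v_E)-e_E\big),\qquad
\Fut_{1-\delta}(\cX)=\sum_E\mu_E\big(\beta(v_E)+\delta e_E\big).
\end{equation}

\subsection{Complements and finite generation}

A \emph{$\Q$-complement} of a projective pair $(Z,B)$ is an effective $\Q$-divisor $\Gamma$ such that $(Z,B+\Gamma)$ is lc and $K_Z+B+\Gamma\sim_\Q0$. If $\gr_wR$ is finitely generated, we put $X_w=\Proj\gr_wR$. For a prime divisor $D$ on $X$, we let $D_w$ be the divisorial part of the subscheme defined by its initial ideal, and we extend $D\mapsto D_w$ linearly. We will use the following results.

\begin{enumerate}
\item[(F1)] \cite[Theorem 1.1]{Xu20} On a klt pair, the log canonical threshold of a graded sequence of ideals, if finite, is computed by a quasi-monomial valuation.

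\item[(F2)] \cite[Section 3]{LXZ22} Let $(Z,B)$ be a projective pair with $Z$ of Fano type, and let $G$ be an effective $\Q$-Cartier $\Q$-divisor. There is $\epsilon_0>0$, depending only on $\dim Z$ and the coefficients of $B$ and $G$, such that if $(Z,B+(1-\epsilon_0)G)$ has a $\Q$-complement, then so does $(Z,B+G)$.

\item[(F3)] \cite[Theorem 4.2]{LXZ22} Let $(Y,E)$ be a log smooth model of a log Fano pair $(X,\Delta)$, and let $w\in\QM(Y,E)$ be non-trivial. Suppose that $w$ is an lc place of a $\Q$-complement whose strict transform is at least an effective ample $\Q$-divisor containing no stratum of $E$. Then $\gr_wR$ is finitely generated and $(X_w,\Delta_w)$ is klt. In this situation $(X_w,\Delta_w)$ is the central fiber of the special test configuration induced by a divisorial valuation $w'$ with $\gr_{w'}R\simeq\gr_wR$ as rings graded by $m$; see \cite[Lemma 2.10]{LX18} and \cite[Section 4]{LXZ22}.

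\item[(F4)] (\cite{Jia20}; see \cite[Section 2.2]{LXZ22} for pairs.) Fix $n,N,V$ and $\theta>0$. The set $\cP(n,N,V,\theta)$ of $n$-dimensional log Fano pairs $(Z,B)$ with $NB$ integral, $(-K_Z-B)^n=V$ and $\alpha(Z,B)\geq\theta$ is bounded.
\end{enumerate}

\section{Almost critical valuations}\label{sec:special}

In this section, we show that a valuation with small deficit is close to one that is generated in bounded degree. The following condition links the two properties.

\begin{defn}
Let $0<\theta<1$. A valuation $w\in\Val$ is \emph{$\theta$-special} if
\begin{equation}\label{eq:special}
A(u)-A(w)+\rho(w,u)\geq\theta\, d(u,w)\qquad\text{for all }u\in\Val .
\end{equation}
\end{defn}

\subsection{The variational principle}

\begin{prop}\label{prop:ekeland}
Assume $\delta<\frac{n+1}n$, and put $\theta=\frac12\min\{\frac\delta{n+1},1-\frac{n\delta}{n+1}\}$. For every $v\in\Val$ there is a $\theta$-special valuation $w$ with
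\[
\beta(w)+\theta\, d(v,w)\leq\beta(v).
\]
In particular, every member of $\cM$ is $\theta$-special.
\end{prop}

\begin{proof}
The function $\beta\geq 0$ is lower semicontinuous for $d$. The set $\{\beta\leq\beta(v)\}$ is complete. Indeed, a Cauchy sequence in it converges uniformly on $|L|_\Q$ to a valuation. Along the sequence $S$ is bounded, hence so is $A$, and the limit lies in the set by semicontinuity.

Ekeland's principle \cite{Eke74} gives $w$ with $\beta(w)+\theta d(v,w)\leq\beta(v)$ and
\[
\beta(u)\geq\beta(w)-\theta\, d(u,w)
\]
for all $u$ in this set. The last inequality is obvious for the remaining $u\in\Val$. Together with \eqref{eq:S}, it yields
\[
A(u)-A(w)+\rho(w,u)\geq\frac{\delta}{n+1}\rho(u,w)+\Big(1-\frac{n\delta}{n+1}\Big)\rho(w,u)-\theta\, d(u,w)\geq\theta\, d(u,w).\qedhere
\]
\end{proof}

\subsection{Degenerations of $\theta$-special valuations}

In this subsection $\delta$ is arbitrary, and $w$ is a non-trivial $\theta$-special valuation.

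\begin{lem}
The valuation $w$ is quasi-monomial.
\end{lem}

\begin{proof}
Let $\mathfrak a_\bullet$ be the sequence of valuation ideals of $w$. By (F1) there is a quasi-monomial $u$ with $u(\mathfrak a_\bullet)=1$ and $A(u)=\lct(X,\Delta;\mathfrak a_\bullet)\leq A(w)$. Since $f^k\in\mathfrak a_{\lfloor kw(f)\rfloor}$ for a local function $f$, we have $u\geq w$, that is, $\rho(w,u)=0$. Now \eqref{eq:special} gives $u=w$.
\end{proof}

\begin{lem}\label{lem:complement}
Let $D\in|L|_\Q$, let $\sigma\in[0,\theta)$ be rational, and put $B=\Delta+\sigma D$. Then $(X,B)$ is log Fano, and $w$ is an lc place of a $\Q$-complement of $(X,B)$.
\end{lem}

\begin{proof}
Apply \eqref{eq:special} to $\lambda u$ and let $\lambda\to\infty$. This gives $A(u)\geq\theta T(u)$, so $(X,B)$ is klt, and hence log Fano. Taking $u=\triv$ in \eqref{eq:special} gives $A(w)\leq(1-\theta)T(w)$. Therefore
\[
0<t:=\frac{A_{X,B}(w)}{1-\sigma}<T(w).
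\]
Let $I_m$ be the base ideal of $\{s\in R_m\mid w(s)\geq mt\}$. Then
\[
u(I_\bullet)=\inf\{u(D')\mid D'\in|L|_\Q,\ w(D')\geq t\}.
\]

\smallskip
\textit{Step 1. The function $\psi(u)=A_{X,B}(u)-(1-\sigma)u(I_\bullet)$ is non-negative on $\Val$ and vanishes at $w$.}

This is a convex duality argument, similar to the comparison of log canonical slopes with Ding invariants in \cite{XZ20}. Since $\theta d(u,w)\geq\sigma(u(D)-w(D))+\sigma\rho(w,u)$, condition \eqref{eq:special} implies
\begin{equation}\label{eq:dual}
\rho(w,u)\geq t-\frac{A_{X,B}(u)}{1-\sigma}\qquad\text{for all }u\in\Val.
\end{equation}
Fix $u$ and put $y_0=A_{X,B}(u)/(1-\sigma)\geq0$. Let $K\subset\R^2$ be the closure of $\{(w(D'),u(D'))\mid D'\in|L|_\Q\}$. It is compact, convex, and contains the origin.

We claim that $K$ meets the quadrant $\{x\geq t,\ y\leq y_0\}$. If not, there are $a,b\geq0$ with $\max_K(ax-by)<at-by_0$, and $a>0$ because $0\in K$. With $\lambda=b/a$ this reads $\rho(w,\lambda u)<t-\lambda y_0$, contradicting \eqref{eq:dual}.

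Thus there are divisors $D'$ with $w(D')\geq t-o(1)$ and $u(D')\leq y_0+o(1)$. Since $t<T(w)$, we can take convex combinations with a fixed divisor on which $w>t$ to arrange $w(D')\geq t$. Hence $u(I_\bullet)\leq y_0$, which says $\psi(u)\geq0$. Finally, $w(I_\bullet)\geq t$ gives $\psi(w)\leq0$.

\smallskip
\textit{Step 2. Construction of the complement.}

We follow \cite[Section 3]{LXZ22}. Let $\epsilon_0\in(0,1)$ be a rational number that works in (F2) for the coefficients of $B$ and for reduced $G$. Choose a log smooth model of $(X,B)$ on which $w$ lies in the interior of a simplicial cone $Q$ of monomial valuations, with $\Q$-linearly independent weights. On $Q$ the function $\psi$ is homogeneous and convex, so it is Lipschitz near $w$.

By Diophantine approximation \cite[Lemma 2.7]{LX18}, for each $\eta>0$ there are integral points $u_i\in Q$ and positive integers $q_i$ such that $|u_i-q_iw|<\eta$ and $w$ lies in the cone spanned by the $u_i$. Then $\psi(u_i)=O(\eta)$. Each $u_i$ is a positive integer multiple of $\ord_{F_i}$ for a prime divisor $F_i$ over $X$. We fix $\eta$ so small that $\psi(\ord_{F_i})<\epsilon_0$ for all $i$.

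By Step 1, $\lct(X,B;I_\bullet)\geq1-\sigma$. Let $\gamma<1-\sigma$ be a positive rational number. For $m$ sufficiently divisible and $s\in R_m$ general with $w(s)\geq mt$, the pair $(X,B')$ with $B'=B+\frac\gamma m\ddiv(s)$ is log Fano. If $\gamma$ is close enough to $1-\sigma$, then
\[
A_{X,B'}(F_i)\leq\psi(\ord_{F_i})+(1-\sigma-\gamma)\ord_{F_i}(I_\bullet)<\epsilon_0 .
\]
By \cite[Corollary 1.4.3]{BCHM10}, there is a $\Q$-factorial model $Z\to X$ extracting exactly those $F_i$ that are exceptional. Let $F$ be the reduced sum of the $F_i$, and let $B_Z$ be the strict transform of $B$ with the components of $F$ removed. The crepant pullback of $(X,B')$ is a klt weak log Fano pair whose boundary is at least $B_Z+(1-\epsilon_0)F$. So $Z$ is of Fano type and $(Z,B_Z+(1-\epsilon_0)F)$ has a $\Q$-complement. By (F2), so does $(Z,B_Z+F)$.

Pushing forward, we get a $\Q$-complement $\Gamma$ of $(X,B)$ for which every $F_i$ is an lc place. On $Q$ the function $A_{X,B+\Gamma}$ is non-negative, homogeneous and convex. It vanishes at the $u_i$, and therefore at $w$.
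\end{proof}

\begin{thm}\label{thm:fg}
If $w$ is non-trivial and $\theta$-special, then $\gr_wR$ is finitely generated, and $(X_w,\Delta_w)$ is a log Fano pair with $\alpha(X_w,\Delta_w)\geq\theta$.
\end{thm}

\begin{proof}
Let $D\in|L|_\Q$ and let $\sigma\in[0,\theta)$ be rational. Choose a log smooth model $\pi\colon(Y,E)\to(X,\Delta+\sigma D)$ with $w\in\QM(Y,E)$. Let $G$ be a general very ample divisor on $Y$, and choose $D_1\in|L|_\Q$ whose support contains $\pi_*G$. For small rational $\sigma_1>0$, Lemma \ref{lem:complement} gives a $\Q$-complement $\Gamma$ of $(X,\Delta+\sigma D+\sigma_1D_1)$ with $w$ as an lc place. Then $\sigma_1D_1+\Gamma$ is a complement of $(X,\Delta+\sigma D)$ as required in (F3). Hence $\gr_wR$ is finitely generated and $(X_w,\Delta_w+\sigma D_w)$ is klt. The case $\sigma=0$ shows that $(X_w,\Delta_w)$ is log Fano.

The grading by the value group defines an action of a torus $\bT$ on $(X_w,\Delta_w)$. By semicontinuity of log canonical thresholds and the Borel fixed point theorem, the $\alpha$-invariant can be computed with divisors of $\bT$-eigensections. An eigensection is the initial form $\bar s$ of some $s\in R_m$. Put $D=\frac1m\ddiv(s)$. A product of initial ideals is contained in the initial ideal of the product, so $\frac1m\ddiv(\bar s)\leq D_w$. Thus $(X_w,\Delta_w+\frac\sigma m\ddiv(\bar s))$ is klt for all $\sigma<\theta$.
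\end{proof}

\begin{cor}\label{cor:degree}
Suppose $(X,\Delta)\in\cP=\cP(n,N,V,\theta)$. There is an integer $m$, depending only on $\cP$, such that $mL$ is very ample and $\bigoplus_k\gr_wR_{km}$ is generated by $\gr_wR_m$ for every non-trivial $\theta$-special $w$.
\end{cor}

\begin{proof}
By (F4), choose a multiple $m$ of $N$ such that, for all $(Z,B)\in\cP$, the divisor $-m(K_Z+B)$ is Cartier and very ample, with section ring generated in degree one. By Theorem \ref{thm:fg}, $(X_w,\Delta_w)\in\cP$.

Let $\cX$ be the special test configuration induced by the valuation $w'$ of (F3). The sheaf $\cO_\cX(-km(K_\cX+\Delta_\tc))$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98}. So it restricts to the line bundle $\cO_{X_w}(-km(K_{X_w}+\Delta_w))$, and is itself a line bundle. Its sections form the Rees module of $w'$ on $R_{km}$, up to a shift. Kawamata--Viehweg vanishing now identifies $\bigoplus_k\gr_{w'}R_{km}$ with the section ring of $-m(K_{X_w}+\Delta_w)$.
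\end{proof}

\section{Valuations almost computing the stability threshold}\label{sec:val}

\subsection{The linear estimate}

Let $\cM_\Q$ be the set of divisorial or trivial members of $\cM$.

\begin{thm}\label{thm:val}
Assume $\delta<\frac{n+1}{n}$, and let $N\Delta$ be integral. There is a constant $C$, depending only on $n,N,(L^n)$ and $\delta$, such that $d(v,\cM_\Q)\leq C\beta(v)$ for all $v\in\Val$.
\end{thm}

\begin{proof}
Let $\theta$ be as in Proposition \ref{prop:ekeland}. By that proposition, it suffices to prove the estimate for a non-trivial $\theta$-special valuation $w$. Since $\alpha(X,\Delta)\geq\frac\delta{n+1}$, the pair $(X,\Delta)$ belongs to $\cP=\cP(n,N,(L^n),\theta)$. Fix $m$ as in the proof of Corollary \ref{cor:degree}. Recall that $\delta$ is rational \cite[Theorem 1.2]{LXZ22}.

\smallskip
\textit{Step 1. A non-negative function of the weights.}

Let $x_0,\dots,x_M$ be a basis of $R_m$, and let $\xi\in\R^{M+1}$. Give $x_i$ the weight $m\xi_i$. For $s\in R_{km}$, let $\chi_\xi(s)$ be the largest $\lambda$ such that $s$ is a linear combination of monomials of degree $k$ and weight at least $\lambda$. Put
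\[
c_\xi(u)=\max_i\Big(\xi_i-\frac{u(x_i)}m\Big),\qquad
g(\xi)=\inf_{u\in\Val}\Big(\frac{A(u)}\delta+c_\xi(u)\Big)-S(\chi_\xi).
\]
This is a twisted Ding invariant. For every $u$ we have $\chi_\xi\leq u+c_\xi(u)$, so
\begin{equation}\label{eq:chain}
S(\chi_\xi)\leq S(u)+c_\xi(u)\leq\frac{A(u)}\delta+c_\xi(u).
\end{equation}
Hence $g\geq0$.

\smallskip
\textit{Step 2. The function $g$ is rational piecewise linear, and belongs to a finite list depending only on $\cP$ and $\delta$.}

Embed $X$ in $\bP^M$ by the $x_i$. By \cite[Proposition 2.11]{Mum77}, $S(\chi_\xi)$ is the normalized Chow weight. That is, $(n+1)\deg(X)S(\chi_\xi)$ is the maximum of $\langle\xi,a\rangle$ over the weights $a$ of the diagonal torus occurring in the Chow form of $X$. These are non-negative integer vectors with sum $(n+1)\deg X$, so there are finitely many possibilities.

For the infimum, take a log resolution $(Y,\sum E_j)$ of $(X,\Delta+\sum\ddiv(x_i))$. Retraction to $\QM(Y,\sum E_j)$ preserves each $u(x_i)$ and does not increase $A$. On each cone, $A(u)$ and $u(x_i)$ are linear in $u$. So the infimum is the least of the values of finitely many linear programs with rational coefficients, which are bounded below by \eqref{eq:chain}. It is therefore rational piecewise linear in $\xi$. For rational $\xi$ it is attained at a divisorial or trivial valuation.

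These programs depend only on $\delta$, the numbers $A(E_j)$ and $\ord_{E_j}(x_i)$, and the list of subsets of $\{E_j\}$ with non-empty intersection. The embedded members of $\cP$, with their coordinate hyperplane sections, form a bounded family. Stratifying the base and taking simultaneous log resolutions, we see that finitely many such data suffice.

\smallskip
\textit{Step 3. An error bound.}

We use an elementary case of Hoffman's bound \cite{Hof52}. Choose a complete rational simplicial fan on whose cones $g$ is linear. If $\xi=\sum y_j\xi^{(j)}$ lies in the cone with generators $\xi^{(j)}$, discard the terms with $g(\xi^{(j)})>0$. The result lies in a rational cone on which $g$ vanishes, and its distance to $\xi$ is at most $C_1g(\xi)$. By Step 2, $C_1$ can be chosen to depend only on $\cP$ and $\delta$. Thus
\begin{equation}\label{eq:hoffman}
\inf\big\{|\xi-\xi'|_\infty\ \big|\ \xi'\in\Q^{M+1},\ g(\xi')=0\big\}\leq C_1\,g(\xi).
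\end{equation}

\smallskip
\textit{Step 4. Conclusion.}

Choose the basis compatible with $w$, and let $\xi_i=w(x_i)/m$. By Corollary \ref{cor:degree}, $\chi_\xi=w$. Testing the infimum with $u=w$ gives $g(\xi)\leq\beta(w)/\delta$.

Let $\xi'$ be a rational zero of $g$, and put $\eta=|\xi-\xi'|_\infty$. Let $u$ be a divisorial or trivial valuation attaining the infimum for $\xi'$, and put $c=c_{\xi'}(u)$. Both inequalities in \eqref{eq:chain} are then equalities for $\xi'$. So $u\in\cM_\Q$ and
\[
S(u)+c=S(\chi_{\xi'})\leq S(w)+\eta .
\]
Also $w\leq\chi_{\xi'}+\eta\leq u+c+\eta$, so $\rho(w,u)\leq c+\eta$. By \eqref{eq:S},
\[
\frac{d(u,w)}{n+1}\leq S(u)-S(w)+\rho(w,u)\leq2\eta .
\]
With \eqref{eq:hoffman}, this gives $d(w,\cM_\Q)\leq2(n+1)C_1\beta(w)/\delta$.
\end{proof}

\subsection{Arbitrary stability thresholds}

\begin{thm}\label{thm:valall}
Let $\delta$ be arbitrary. If $v_i\in\Val$ satisfy $S(v_i)=1$ and $A(v_i)\to\delta$, then $d(v_i,\cM)\to0$.
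\end{thm}

The sequence itself need not have a $d$-convergent subsequence. Instead we show that every point of the generic limit of \cite{BJ20}, and not only a very general one, produces a minimizer.

\begin{proof}
It suffices to prove the assertion for a subsequence. Below, $\ell$ and $m$ run through the positive multiples of a fixed $r$ such that $rL$ is very ample.

Order a basis of $R_\ell$ compatible with $v_i$ so that its values $\lambda^i_{\ell,1}\geq\lambda^i_{\ell,2}\geq\cdots$ decrease. This defines a complete flag in $R_\ell$. Let $P_m$ be the product of the flag varieties of the $R_\ell$ with $\ell\leq m$, and let $z^i_m\in P_m$ be the point given by these flags. After passing to a subsequence, $\lambda^i_{\ell,j}\to\lambda_{\ell,j}$ for all $\ell,j$.

The Zariski closure $Z_m$ of $\{z^i_m\mid i\geq i_0\}$ is independent of $i_0$ for $i_0\gg0$. By properness, the projections $Z_{m+r}\to Z_m$ are surjective. Hence every closed point of $Z_m$ extends to a point of $\varprojlim Z_m$.

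\smallskip
\noindent\emph{Claim 1.} For each point $(W_{\ell,j})\in\varprojlim Z_m$, where $\dim W_{\ell,j}=j$, there is $w\in\cM$ with $S(w)=1$ such that $w\geq\lambda_{\ell,j}$ on $W_{\ell,j}$ for all $\ell,j$.

\smallskip
Fix $m$ and $\eta>0$. For $\ell\leq m$ and $\lambda_{\ell,j}>0$, choose a positive rational $\lambda'_{\ell,j}\in(\lambda_{\ell,j}-\eta,\lambda_{\ell,j})$. For $z\in P_m$, let $\mathfrak b_{\ell,j}(z)$ be the base ideal of the corresponding subspace, and put
\[
\mathfrak c(z)=\sum\mathfrak b_{\ell,j}(z)^{q/\lambda'_{\ell,j}},
\]
with $q$ sufficiently divisible. For $i\gg0$ we have $v_i(\mathfrak c(z^i_m))\geq q$, so $\lct(X,\Delta;\mathfrak c(z^i_m))\leq(\delta+\eta)/q$. By lower semicontinuity of the log canonical threshold, this bound holds on all of $Z_m$.

Rescaling a valuation that computes the threshold at our point, we obtain $w'$ with $A(w')\leq\delta+\eta$ and $w'\geq\lambda_{\ell,j}-\eta$ on $W_{\ell,j}$ for $\ell\leq m$. (If the sum is empty, take $w'=\triv$.) By compactness of $\{A\leq\delta+1\}$, there is $w$ with $A(w)\leq\delta$ and $w\geq\lambda_{\ell,j}$ on $W_{\ell,j}$ for all $\ell,j$.

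In particular $S_\ell(w)\geq\lim_iS_\ell(v_i)$. By \cite[Theorem 5.13]{BL22}, for every $\epsilon>0$ we have $S_\ell\geq S-\epsilon A$ on $\Val$ once $\ell$ is sufficiently divisible. Hence $S(w)\geq1$. Now $\delta\geq A(w)\geq\delta S(w)\geq\delta$, which proves the claim.

\smallskip
\noindent\emph{Claim 2.} There are $m_0$ and $C$ such that, for $m>m_0$ and $u,w\in\{A\leq\delta+1\}$,
\[
(m-m_0)\rho(u,w)\leq\max_{0\neq s\in R_m}\big(u(s)-w(s)\big)+C.
\]

Let $\pi\colon Y\to X$ be a resolution and $H$ a very ample divisor on $Y$. Choose a multiple $m_0$ of $r$ with $m_0\pi^*L-K_Y-(n+1)H\sim G\geq0$. For $D\in|L|_\Q$, let $\cJ$ be the multiplier ideal of $(m-m_0)\pi^*D$. Then
\[
u(\cJ)\geq(m-m_0)u(D)-A_Y(u),\qquad w(\cJ)\leq(m-m_0)w(D),
\]
where the second inequality follows from subadditivity. The sheaf $\cO_Y(m\pi^*L-G)\otimes\cJ$ is globally generated; see \cite[Sections 9.4 and 9.5]{Laz04}. So there is $s\in R_m$ with $u(s)\geq u(\cJ)$ and $w(s)=w(\cJ)+w(G)$. Every effective divisor on $Y$ is bounded by a multiple of the pullback of a member of $|L|_\Q$, and $T\leq\frac{n+1}\delta A$. Hence $A_Y(u)$ and $w(G)$ are bounded, and the claim follows.

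\smallskip
Now fix $m>m_0$. For $i\gg0$ we have $z^i_m\in Z_m$ and $|\lambda^i_{m,j}-\lambda_{m,j}|\leq1$ for all $j$. Extend $z_m^i$ to a point of the inverse limit, and let $w_i\in\cM$ be given by Claim 1. Then $v_i-w_i\leq1$ on $R_m\setminus\{0\}$. Since $S(w_i)=S(v_i)$, inequality \eqref{eq:S} and Claim 2 give
\[
d(v_i,w_i)\leq(n+1)\rho(v_i,w_i)\leq\frac{(n+1)(C+1)}{m-m_0}.
\]
As $m$ is arbitrary, the theorem follows.
\end{proof}

\section{Quantitative optimal destabilization}\label{sec:proof}

\subsection{A Sobolev inequality relative to a valuation}

On a toric variety, the next result is the Sobolev--Poincar\'e inequality for the difference of a concave function and a linear function on the moment polytope. The proof imitates Maz'ya's truncation argument, with Lemma \ref{lem:tail} playing the role of the isoperimetric inequality.

\begin{prop}\label{prop:sobolev}
Let $\cX$ be a normal test configuration with reduced central fiber. For every $w\in\Val$,
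\[
\dist_{\frac n{n-1}}(\cX,w)\leq4\sum_E\mu_E\,d(v_E,w).
\]
\end{prop}

\begin{proof}
Add the same real constant to $\chi$ and to all $c_E$, so that the support of $\nu=\nu(\chi,w)$ has maximum $0$. Put
\[
M(h)=\nu((-\infty,-h]),\qquad h_E=\rho(w,v_E)-c_E,\qquad d_E=d(v_E,w).
\]
Then $w-h_E\leq v_E+c_E\leq w-h_E+d_E$. Since $\chi\leq v_E+c_E$, our normalization gives $h_E\leq d_E$.

We first show that
\begin{equation}\label{eq:comparison}
M(h)\leq\sum_{h_E\geq h}\mu_E .
\end{equation}
Let $h'<h$, and take a basis $(s_j)$ of $R_m$ compatible with $\chi$ and $w$. If $\chi(s_j)-w(s_j)<-mh'$ and $h_E\leq h'$, then $\chi(s_j)<v_E(s_j)+mc_E$. So the initial form of $s_j$ vanishes on every such $E$. The initial forms are linearly independent, and the sections of $m\cL_0$ vanishing on all these components form a space of dimension $(\sum_{h_E>h'}\mu_E+o(1))N_m$. Hence $\nu((-\infty,-h'))\leq\sum_{h_E>h'}\mu_E$. Letting $h'$ increase to $h$ proves \eqref{eq:comparison}.

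For $k\geq0$, let $t_k=\max\{h\geq0\mid M(h)\geq2^{-k}\}$. Then $t_0=0$, and $-t_k$ decreases to the minimum of the support of $\nu$. Suppose that $t_k<h<t_{k+1}\leq h_E$. Lemma \ref{lem:tail} with $u=v_E$ and $y=(h_E-h)/d_E\in(0,1]$ gives $y^n\leq M(h)<2^{-k}$. Letting $h$ decrease to $t_k$, we get
\[
d_E\geq2^{k/n}(t_{k+1}-t_k)\qquad\text{whenever }h_E\geq t_{k+1}.
\]
This is trivially true if $t_{k+1}=t_k$. By \eqref{eq:comparison}, these components have total mass at least $2^{-k-1}$. So the decreasing rearrangement of $E\mapsto d_E$ with respect to $(\mu_E)$ is at least $2^{k/n}(t_{k+1}-t_k)$ on the interval $(2^{-k-2},2^{-k-1})$. With $\frac1p=1-\frac1n$, it follows that
\[
\sum_E\mu_Ed_E\geq\frac14\sum_{k\geq0}2^{-k/p}(t_{k+1}-t_k).
\]
On the support of $\nu$ we have $|\lambda|\leq\sum_k(t_{k+1}-t_k)\mathbf 1_{\{|\lambda|>t_k\}}$, and $\nu(|\lambda|>t_k)\leq2^{-k}$. By Minkowski's inequality, $d_p(\chi,w)\leq\sum_k2^{-k/p}(t_{k+1}-t_k)$.
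\end{proof}

\subsection{Stability thresholds of optimal degenerations}

\begin{prop}\label{prop:fiber}
Assume $\delta<\frac{n+1}n$, and let $w\in\cM$ be non-trivial. Then $(X_w,\Delta_w)$ is log Fano and $\delta(X_w,\Delta_w)\geq\delta':=\min\{\delta,n+1-n\delta\}$.
\end{prop}

\begin{proof}
The first assertion follows from Proposition \ref{prop:ekeland} and Theorem \ref{thm:fg}. Note that $0<\delta'\leq1$. For $u\in\Val$, put $b=\rho(w,u)$ and $\Sigma=S(u)-S(w)+b$. By \eqref{eq:S}, $(n+1)\Sigma\geq d(u,w)\geq b$. Since $\beta(u)\geq\beta(w)$,
\begin{equation}\label{eq:fiber}
A(u)-A(w)+b\geq\delta\Sigma+(1-\delta)b\geq\delta'\Sigma .
\end{equation}
The valuation $u$ induces a filtration on $\gr_wR$. Add $mb-\lambda$ to it on each piece $\gr^\lambda_wR_m$. The result is a non-negative filtration whose $S_m$-invariant is $S_m(u)-S_m(w)+b$. By \cite[Corollary 2.10]{BJ20} applied on $X_w$, for each $\epsilon>0$ this number is at most $(1+\epsilon)\Sigma$ once $m$ is large, independently of $u$.

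Fix a rational $\sigma\in(0,\delta')$ and $\epsilon>0$ with $(1+\epsilon)\sigma<\delta'$. For $m$ large and divisible, let $D$ be any $m$-basis type divisor compatible with $w$. The pair $(X,B)$ with $B=\Delta+\sigma D$ is log Fano, because $\sigma<\delta$. We have $u(D)-w(D)+b\leq(1+\epsilon)\Sigma$, so \eqref{eq:fiber} gives
\[
A_{X,B}(u)-A_{X,B}(w)+(1-\sigma)\rho(w,u)\geq\frac{\delta'-(1+\epsilon)\sigma}{n+1}\,d(u,w).
\]
Since $-K_X-B\sim_\Q(1-\sigma)L$, this says that $w$ is $\theta'$-special for $(X,B)$, for some $\theta'>0$. By Theorem \ref{thm:fg}, $(X_w,\Delta_w+\sigma D_w)$ is klt.

Let $v$ be a $\bT$-invariant divisorial valuation on $X_w$. It has a compatible basis of $\gr_wR_m$ consisting of eigensections, and this lifts to a basis of $R_m$ compatible with $w$. Hence $A_{X_w,\Delta_w}(v)\geq\sigma S_m(v)$. Letting $m\to\infty$ and $\sigma\to\delta'$, we get $A_{X_w,\Delta_w}(v)\geq\delta'S(v)$. By \cite[Theorems 1.5 and 4.10]{BLZ22}, a lower bound $\delta'\leq1$ for the stability threshold can be checked on $\bT$-invariant divisorial valuations.
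\end{proof}

Equality holds in Proposition \ref{prop:fiber} when $\delta\leq1$, by \cite{BLZ22}. It also holds for all $\delta<2$ when $n=1$, since $(\bP^1,\sum a_ip_i)$ with $a_1$ maximal degenerates to $(\bP^1,a_1\cdot0+(\sum_{i\geq2}a_i)\cdot\infty)$.

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:all}}

For \eqref{eq:main} and for Theorem \ref{thm:all}, we may assume by base change that $\cX_0$ is reduced. Put $f=\Fut_{1-\delta}(\cX)$. By \eqref{eq:deficit}, we have $\sum\mu_Ee_E\leq f/\delta$, and some component $E_0$ satisfies
\begin{equation}\label{eq:v0}
\beta(v_0)+\delta e_{E_0}\leq f,\qquad v_0:=v_{E_0}.
\end{equation}
By \eqref{eq:d1} and the triangle inequality for $d_1$, we have $d(v_E,v_0)\leq\kappa(e_E+e_{E_0})$. Hence
\begin{equation}\label{eq:concentration}
\sum_E\mu_E\,d(v_E,v_0)\leq\frac{2\kappa}\delta f .
\end{equation}
Proposition \ref{prop:sobolev} and \eqref{eq:deficit} now give, for every $w\in\Val$,
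\begin{equation}\label{eq:final}
\dist_{\frac n{n-1}}(\cX,w)\leq4\,d(v_0,w)+\frac{8\kappa}\delta f,\qquad
\big|\mnorm{\cX}-S(v_0)\big|\leq\frac{2\kappa+1}\delta f .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The estimate in (1) follows from Theorem \ref{thm:val}. By the same theorem, \eqref{eq:v0} and \eqref{eq:final},
\[
\inf_{w\in\cM_\Q}\dist_{\frac n{n-1}}(\cX,w)\leq(4C+8\kappa/\delta)f,
\]
which is \eqref{eq:main}.

For (2), let $\cX$ be normal and non-trivial with $\Fut_{1-\delta}(\cX)=0$. Then $\cX_0$ is reduced, since otherwise a base change would have $\Fut_{1-\delta}<0$, contradicting \eqref{eq:deficit}. By \eqref{eq:concentration} it is irreducible, and by \eqref{eq:v0} its valuation $v_0$ lies in $\cM$. So $\chi$ is a translate of $v_0$, and the central fiber is $(X_{v_0},\Delta_{v_0})$. Proposition \ref{prop:fiber} and inversion of adjunction complete the proof.
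\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We may assume that $\cX$ is non-trivial. Suppose $f\leq\eta\mnorm{\cX}$. For small $\eta$, \eqref{eq:final} gives $\frac12\mnorm{\cX}\leq S(v_0)\leq2\mnorm{\cX}$, and so $\beta(v_0)\leq2\eta S(v_0)$. By Theorem \ref{thm:valall} and homogeneity, $d(v_0,\cM)/S(v_0)$ tends to $0$ with $\eta$, uniformly in $\cX$. The result follows from the first inequality in \eqref{eq:final}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

In this section, we prove Theorem \ref{thm:sharp}. Assume $n\geq2$.

\subsection{The range of stability thresholds}

We construct pairs on which $\beta$ grows only quadratically away from $\cM$.

Let $C\subset\bP^3$ be an integral intersection of two quadrics whose only singularity is a node $x$. General extensions of the two quadrics to $\bP^{n+2}$ cut out a smooth $n$-fold $X$ with $X\cap\bP^3=C$. Its hyperplane class $H$ satisfies $H^n=4$ and $-K_X=(n-1)H$. Let $t_1,\dots,t_{n-1}$ be a general basis of the linear forms vanishing on $\bP^3$, and put $H_i=X\cap\{t_i=0\}$. By Bertini's theorem, any $n-2$ of the $H_i$ meet transversally, and $\sum H_i$ has simple normal crossings away from $x$. In particular, $\Sigma=H_1\cap\dots\cap H_{n-2}$ is a smooth quartic del Pezzo surface (equal to $X$ if $n=2$), and $C=H_{n-1}|_\Sigma\in|-K_\Sigma|$.

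Fix a rational $\gamma\in[0,\frac n{16})$ and a general $G\in|nH|$. For $0\leq\epsilon\leq\frac18$, put
\[
\Delta_\epsilon=(1-\epsilon)\sum_{i\leq n-2}H_i+(1-2\epsilon)H_{n-1}+\frac\gamma nG .
\]
By inversion of adjunction $(X,\Delta_0)$ is lc, so $(X,\Delta_\epsilon)$ is klt for $\epsilon>0$. We write $S_H$ for the $S$-invariant with respect to $H$.

\begin{lem}\label{lem:AZ}
For rational $0<\epsilon\leq\frac18$, we have $A_{X,\Delta_\epsilon}\geq(n+1)\epsilon\,S_H$ on $\Val$.
\end{lem}

\begin{proof}
For a $k$-dimensional linear section $Y$ of $X$ with a boundary, and a closed point $p\in Y$, let $\bar\delta_p(Y)$ be $\frac1{k+1}$ times the local stability threshold of $H|_Y$ at $p$. We must show that $\bar\delta_p(X)\geq\epsilon$ for all $p$.

Let $Z\ni p$ be an integral hyperplane section of $Y$, smooth at $p$, with coefficient $1-b$ in the boundary. Then $S_H(Z)=\frac1{k+1}$, and the refinement of $H$ by $Z$ has $S$-invariant $\frac k{k+1}S_{H|_Z}$. So the adjunction inequality of Abban and Zhuang \cite[Theorem 3.2]{AZ22} reads
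\begin{equation}\label{eq:AZ}
\bar\delta_p(Y)\geq\min\{b,\bar\delta_p(Z)\},
\end{equation}
where $Z$ carries the restriction of the rest of the boundary.

Suppose $p\neq x$. Cut first by those $H_i$ that contain $p$, and then by general hyperplanes through $p$, until a curve is reached. At each step $b\geq\epsilon$. The curve has degree $4$, is smooth at $p$, and has boundary coefficient at most $\frac\gamma n\leq\frac12$ there. So it has $\bar\delta_p\geq\frac14(1-\frac\gamma n)\geq\frac18$.

Suppose $p=x$. By \eqref{eq:AZ}, it suffices to treat $\Sigma$, whose boundary near $x$ is $(1-2\epsilon)C$. The exceptional curve $F$ of the blowup of $x$ has log discrepancy $4\epsilon$. The strict transform of $C$ has class $H-2F$ and square zero, so it is nef, and $S_H(F)=\frac14\int_0^2(4-t^2)\,dt=\frac43$. At each point of $F$, the refinement by $F$ has $S$-invariant $\frac12\int_0^2\frac{t^2}2\,dt=\frac23$, and the log discrepancy with respect to the different is at least $2\epsilon$. Both ratios are at least $3\epsilon$, so \cite[Theorem 3.2]{AZ22} gives $\bar\delta_x(\Sigma)\geq\epsilon$.
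\end{proof}

From now on, $\epsilon=\frac1{16}$ and $\Delta=\Delta_\epsilon$. Then $L\sim_\Q(n\epsilon-\gamma)H$ is ample. Since $\Delta=\frac12(\Delta_0+\Delta_{1/8})$, Lemma \ref{lem:AZ} gives
\begin{equation}\label{eq:lcplace}
\beta':=A_{X,\Delta}-(n+1)\epsilon\,S_H\ \geq\ \tfrac12A_{X,\Delta_0}\ \geq\ 0 .
\end{equation}

Dehomogenize at $x$, and complete $t_1,\dots,t_{n-2}$ to local coordinates by affine linear functions $y,z$. We choose them so that $H_{n-1}$ has a local equation congruent to $yz$ modulo $(t_1,\dots,t_{n-2})+(y,z)^3$. Let $v_{\tau,a,b}$ be the monomial valuation with weights $(\tau_1,\dots,\tau_{n-2},a,b)$, taken in the open cone
\[
\Omega=\{0<a<2b,\ \ 0<b<2a,\ \ \tau_i>a+b\text{ for all }i\}.
\]
Then $v_{\tau,a,b}(H_{n-1})=a+b$, so $v_{\tau,a,b}$ is an lc place of the complement $\sum H_i$ of $X$. Likewise, the monomial valuation $v_{a,b}$ on $\Sigma$ is an lc place of $(\Sigma,C)$. For rational weights both valuations are dreamy, because a divisorial lc place of a $\Q$-complement of a Fano variety lies on a model of Fano type \cite{BCHM10}.

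\begin{lem}\label{lem:quadratic}
On $\Omega$ we have
\[
\beta'(v_{\tau,a,b})\geq\epsilon\,\frac{(a-b)^2}{a+b}.
\]
Equality holds if $a,b$ are rational and the $\tau_i$ are large enough in terms of $a,b$.
\end{lem}

\begin{proof}
We first compute on $\Sigma$. Let $a\neq b$ be coprime integers, and let $F$ be the exceptional curve of the weighted blowup, so that $F^2=-\frac1{ab}$. Put $T=a+b$ and $e=\frac{4ab}{a+b}<T$. The strict transform $\widetilde C\equiv H-TF$ is irreducible and has negative square. The class $P=H-eF\equiv\widetilde C+(T-e)F$ satisfies $P\cdot\widetilde C=0$ and $P\cdot F>0$, so it is nef. For $e\leq t\leq T$, the positive part of $H-tF$ is $\frac{T-t}{T-e}P$. Thus $\frac14\vol(H-tF)$ equals $1-\frac{t^2}{eT}$ on $[0,e]$ and $\frac{(T-t)^2}{T(T-e)}$ on $[e,T]$. Integrating,
\begin{equation}\label{eq:surface}
3S_H(v_{a,b})=T+e=a+b+\frac{4ab}{a+b}.
\end{equation}
By homogeneity and continuity, this holds for all $a,b$ under consideration.

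The forms $t_1,\dots,t_{n-2}$ are a regular sequence in the homogeneous coordinate ring of $X$, and the quotient is the section ring of $(\Sigma,H)$. So a basis of $H^0(X,mH)$ is given by the products $t^\alpha\tilde s$, where $|\alpha|\leq m$ and $\tilde s$ runs through lifts of a basis of $H^0(\Sigma,(m-|\alpha|)H)$.

Filter $H^0(X,mH)$ by the lexicographically least exponent $\alpha$ of $t$ in the power series expansion at $x$. The coefficient $s_\alpha$ of $t^\alpha$ identifies the graded piece with $H^0(\Sigma,(m-|\alpha|)H)$, and
\[
v_{\tau,a,b}(s)\leq\langle\tau,\alpha\rangle+v_{a,b}(s_\alpha).
\]
Sum this over a basis compatible with both this filtration and $v_{\tau,a,b}$. As $m\to\infty$, the points $\alpha/m$ become distributed on the standard $(n-2)$-simplex with density proportional to $(1-|\alpha|/m)^2$. Each $\alpha_i/m$ has limiting mean $\frac1{n+1}$, and $1-|\alpha|/m$ has limiting mean $\frac3{n+1}$. Therefore
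\begin{equation}\label{eq:upper}
(n+1)S_H(v_{\tau,a,b})\leq\sum\tau_i+3S_H(v_{a,b}).
\end{equation}

If $a,b$ are rational, choose finitely many sections on $\Sigma$ whose initial forms generate the graded ring of $v_{a,b}$, and lift them to $X$. When the $\tau_i$ are large, the value of $v_{\tau,a,b}$ on each lift equals the value of $v_{a,b}$ on the original section. Taking the $\tilde s$ to be monomials in these lifts gives equality in \eqref{eq:upper}.

Finally, $A_{X,\Delta}(v_{\tau,a,b})=\epsilon(\sum\tau_i+2(a+b))$. The lemma follows from \eqref{eq:surface} and \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (1)]
By \eqref{eq:lcplace} and Lemma \ref{lem:quadratic} with $a=b=1$, the function $\beta'$ is non-negative and vanishes at a dreamy divisorial valuation. Hence $\beta'=\beta$, an optimal destabilization exists, and
\[
\delta(X,\Delta)=\frac{(n+1)\epsilon}{n\epsilon-\gamma}.
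\]
As $\gamma$ varies, this takes every rational value in $[\frac{n+1}n,\infty)$.

Let $0<h<\frac1{10}$ be rational, and let $v=v_{\tau,1+h,1}$, where the $\tau_i\geq3$ are large integers. By Lemma \ref{lem:quadratic}, $\beta(v)\leq\epsilon h^2$. We claim that
\begin{equation}\label{eq:far}
d(v,\cM)\geq\tfrac12(n\epsilon-\gamma)h .
\end{equation}
Otherwise, some $u\in\cM$ differs from $v$ by less than $h/2$ on every hyperplane section. Then $u$ is positive on every hyperplane through $x$, so it is centered at $x$. Its values $(\tau',a',b')$ on the coordinates lie in $\Omega$, and $a'\neq b'$. In particular $u(H_{n-1})=a'+b'$. By \eqref{eq:lcplace} we have $A_{X,\Delta_0}(u)=0$, that is, $A_X(u)=\sum\tau_i'+a'+b'$. So $u$ is an lc place of the coordinate divisor, and hence $u=v_{\tau',a',b'}$ by \cite{JM12}. Lemma \ref{lem:quadratic} then gives $\beta(u)>0$, a contradiction.

A suitable integer multiple $qv$ induces a normal test configuration $\cX$ with integral central fiber. By \eqref{eq:deficit}, \eqref{eq:d1} and \eqref{eq:far},
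\[
\Fut_{1-\delta}(\cX)\leq q\epsilon h^2,\qquad \dist_1(\cX,\cM)\geq\frac{q(n\epsilon-\gamma)h}{2\kappa}.
\]
The ratio tends to $0$ as $h\to0$.
\end{proof}

\subsection{The exponent}

We use the test configurations that rule out $L^p$-uniform K-stability in \cite{BHJ17}.

\begin{proof}[Proof of Theorem \ref{thm:sharp} (2)]
Let $(X,\Delta)$ be any log Fano pair, put $V=(L^n)$, and let $x\in X$ be a general point. For small rational $h>0$, deformation to the normal cone of $x$ gives a test configuration $\cX$ with $\chi=\min\{\triv,\ord_x-h\}$. Its exceptional component has mass $h^n/V$, so $\Fut_{1-\delta}(\cX)\leq nh^n/V$. The measure $\nu(\chi,\triv)$ is supported on $[-h,0]$. It gives mass $h^n/V$ to $[-h,0)$ and mass $(h/2)^n/V$ to $[-h,-h/2]$. So $d_q(\chi,\triv)$ is comparable to $h^{1+n/q}$ for each $q\in[1,\infty]$.

Suppose that \eqref{eq:main} holds with $\dist_p$. Then there are $w\in\cM$ and $b\in\R$, depending on $h$, with $d_p(\chi,w+b)=O(h^n)$. It follows that $d_1(w+b,\triv)=O(h^n)$. By \eqref{eq:d1}, $T(w)=O(h^n)$, and then $b=O(h^n)$ as well. Therefore $d_p(\chi,\triv)=O(h^n)$. This forces $1+\frac np\geq n$, that is, $p\leq\frac n{n-1}$.
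\end{proof}

\end{document}
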